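# Large values of ζ(σ+it): beyond the (log T)^(−σ) barrier

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Fix $1/2<\sigma<1$ and write $\log_2=\log\log$. Let $\zeta(\sigma,X)=\prod_p(1-X(p)p^{-\sigma})^{-1}$, where the $X(p)$ are independent and uniform on the unit circle. Let $\mathbb P_T$ be normalized Lebesgue measure on $[T,2T]$. Put
$$\Phi_{T,\theta}(\tau)=\mathbb P_T\big(\operatorname{Re}e^{-i\theta}\log\zeta(\sigma+it)>\tau\big),\qquad \Psi_\theta(\tau)=\mathbb P\big(\operatorname{Re}e^{-i\theta}\log\zeta(\sigma,X)>\tau\big),$$
and $K(\tau)=(\tau\log\tau)^{\sigma/(1-\sigma)}$.

### Previous work

Lamzouri [L, Theorem 1.1] proved that
$$\Phi_{T,0}(\tau)=\exp\Big(-A_1(\sigma)\,\tau^{\frac1{1-\sigma}}(\log\tau)^{\frac{\sigma}{1-\sigma}}(1+E)\Big)\tag{1.1}$$
for large $\tau$ in the range
$$\tau\le c\,(\log T)^{1-\sigma}/\log_2T.\tag{1.2}$$
Here $A_1(\sigma)$ is explicit. His bound for $E$ is $O(1/\sqrt{\log\tau})$ plus a term of constant size at the top of the range. Dong [D] refined the exponent in the same range.

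Lamzouri, Lester and Radziwiłł [LLR] obtained an asymptotic formula for the tail itself. The strongest version I know is due to Endo, Inoue and Mine [EIM, Theorem 2]. In the range (1.2),
$$\Phi_{T,\theta}(\tau)=\Psi_\theta(\tau)\Big(1+O\Big(\frac{K(\tau)}{(\log T)^\sigma}\Big)\Big).\tag{1.3}$$
This gives $\Phi_{T,\theta}\sim\Psi_\theta$ only when $\tau=o((\log T)^{1-\sigma}/\log_2T)$.

The same power of $\log T$ appears in the discrepancy bound [LLR, Theorem 1.1]:
$$D_\sigma(T):=\sup_{\mathcal R}\big|\mathbb P_T(\log\zeta(\sigma+it)\in\mathcal R)-\mathbb P(\log\zeta(\sigma,X)\in\mathcal R)\big|\ll(\log T)^{-\sigma},$$
where $\mathcal R$ runs over rectangles with sides parallel to the axes. The authors describe this as apparently optimal for their method, and Nakai [N] records it in 2026 as the best known bound.

For Dirichlet $L$-functions to a prime modulus $q$, the corresponding tail estimates ([L, Theorem 4.5], [DWZ, Theorem 1.2]) hold in the range (1.2) with $q$ in place of $T$.

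### New results

Put
$$\mathcal L=(\log T)^{\sigma}(\log_2T)^{\sigma-1/2}.$$

**Theorem 1.** *There is $c=c(\sigma)>0$ such that, for large $T$, uniformly for $\theta\in\mathbb R$ and $2\le\tau\le c(\log T)^{1-\sigma}/\log_2T$,*
$$\Phi_{T,\theta}(\tau)=\Psi_\theta(\tau)\Big(1+O_\sigma\Big(\Big(\frac{K(\tau)}{\mathcal L}\Big)^{3/2}\Big)\Big).$$

The error in (1.3) is thus raised to the power $3/2$ and then divided by $(\log_2T)^{3(2\sigma-1)/4}$. In particular, $\Phi_{T,\theta}\sim\Psi_\theta$ holds uniformly in a whole range (1.2), including its endpoint.

**Theorem 2.** $D_\sigma(T)\ll_\sigma(\log T)^{-3\sigma/2}(\log_2T)^{-3(2\sigma-1)/4}$.

**Theorem 3.** *Let $0<\epsilon<1$. There is $c=c(\sigma,\epsilon)>0$ such that, for large $Q$ and all but at most $2Q^\epsilon$ primes $q\in[Q,2Q]$,*
$$\frac{\#\{\chi\bmod q:\ \log|L(\sigma,\chi)|>\tau\}}{q-1}=\Psi_0(\tau)\Big(1+O_{\sigma,\epsilon}\Big(\frac{K(\tau)}{(\log q\log_2q)^\sigma}\Big)\Big)$$
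*uniformly for $2\le\tau\le c(\log q)^{1-\sigma}/(\log_2q)^{\sigma}$. The factor in parentheses lies in $[1/2,3/2]$.*

Theorem 3 reaches the maximal order conjectured by Montgomery. Its range is best possible apart from the value of $c$. Indeed, $\Psi_0$ has the asymptotic shape (1.1) by [L, Theorem 1.9], so for a large $c$ we would have $0<\Psi_0(\tau)<q^{-2}$ at the endpoint.

For $\zeta$ itself I do not enlarge the order of magnitude of the range (1.2). All three theorems are unconditional, and use only classical density estimates for zeros.

### Method and credit

Moments control the Fourier transform of the distribution up to frequency about $(\log T)^\sigma$. Two further arguments go beyond this.

1. Differencing by almost periods extends the frequency range to order $\mathcal L$.
2. The error from smoothing at scale $1/\mathcal L$ is essentially a derivative in $t$, except near critical points. Integrating by parts in $t$ gives the exponent $3/2$.

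The comparison of exponential moments on a good set follows [LLR], and the use of band-limited majorants follows [LLR, EIM]. The first argument combines Dirichlet's box principle with van der Corput differencing, in the spirit of the $q$-analogue used by Heath-Brown and by Graham and Ringrose. The second is a form of non-stationary phase.

Theorem 3 uses blockwise truncated exponentials, as in work of Harper and of Radziwiłł and Soundararajan on moments. It also uses the classical device of counting prime divisors to discard few moduli, applied recently to large values of $L$-functions in [V].

## 2. The random model

Constants depend only on $\sigma$, and in §7 also on $\epsilon$. Let $\ell=\log T$, except in §7, where $\ell=\log Q$. We take $\ell$ large and put $Y=\ell^{30/(2\sigma-1)}$.

Let $\Omega=\prod_{p\le Y}\mathbb R/2\pi\mathbb Z$, with Haar probability $\mathbb P$ and expectation $\mathbb E$. Identify $X(p)$ with $e^{ix_p}$, and set
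$$\Lambda(x)=-\sum_{p\le Y}\log(1-p^{-\sigma}e^{ix_p}),\qquad F=\operatorname{Re}e^{-i\theta}\Lambda=\sum_{p\le Y}f_p(x_p).$$
Each $f_p$ has mean zero, and $\|f_p^{(j)}\|_\infty\ll_j p^{-\sigma}$.

Put $x(t)=(-t\log p)_p$. Through this map we regard $\mathbb P_T$ as a measure on $\Omega$, with expectation $\mathbb E_T$. Let $D=-\sum_p(\log p)\,\partial/\partial x_p$ be differentiation along the flow. For a character $\chi$, define $x(\chi)$ by $e^{ix_p}=\chi(p)$.

We use the following standard approximation. There is $a=a(\sigma)>0$ such that
$$|\log\zeta(\sigma+it)-\Lambda(x(t))|\le\ell^{-4},\qquad|\log L(\sigma,\chi)-\Lambda(x(\chi))|\le\ell^{-4}\tag{2.1}$$
outside a proportion $e^{-a\ell}$ of $t\in[T,2T]$, respectively of characters to any prime modulus $q\in[Q,2Q]$. Indeed, outside such sets, [LLR, Lemma 3.1] and [DWZ, Lemma 2.3] approximate these logarithms by their Dirichlet series over $p^n\le Y$, with error $O(Y^{-(2\sigma-1)/4}\ell^3)$. The remaining prime powers in $\Lambda$ contribute $O(Y^{1/2-\sigma})$.

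For the model, Hoeffding's inequality gives
$$\mathbb P\big(|\log\zeta(\sigma,X)-\Lambda|>\ell^{-4}\big)\le\exp(-\ell^{20}).\tag{2.2}$$

Let $w(u)=(1+u^2)^{-1}$. Convolving $w$ with the Fejér kernel shows that $w(u)\ll\int_{-1}^1(1-|s|)e^{-|s|}e^{isu}\,ds$. Hence, for any finite positive measure $\nu$ and real functions $U_1,U_2$,
$$\int\prod_{j=1}^2w\big(L_j(U_j-s_j)\big)\,d\nu\ll\frac1{L_1L_2}\int_{-L_1}^{L_1}\int_{-L_2}^{L_2}\Big|\int e^{i\xi U_1+i\eta U_2}d\nu\Big|\,d\eta\,d\xi.\tag{2.3}$$
The analogous inequality holds with one factor.

**Lemma 1.** *Let $\psi(x)=\operatorname{Re}\sum_{n\ge1}\beta_ne^{inx}$, with $\sum_{n\ge2}n|\beta_n|\le|\beta_1|/4$. Let $\rho$ be a real function on the circle with $\|\rho\|_\infty\ll1$. Then*
$$|\mathbb Ee^{\rho+i\psi}|\le\mathbb Ee^\rho\cdot\exp\big(-c\min(1,|\beta_1|^2)\big).$$

*Proof.* Assume $\beta_1\neq0$. On some arc of length $2\pi/3$ we have $|\beta_1|/4\le\psi'\le2|\beta_1|$. For a suitable real $\alpha$, changing variables on this arc gives
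$$\mathbb Ee^\rho-|\mathbb Ee^{\rho+i\psi}|=\mathbb E\,e^\rho(1-\cos(\psi-\alpha))\gg\frac1{|\beta_1|}\int_J(1-\cos u)\,du,$$
where $J$ is an interval of length at least $|\beta_1|/2$. The right side is $\gg\min(1,|\beta_1|^2)$. ∎

For $2\le\kappa\le\ell$, write
$$M=M(\kappa)=\mathbb Ee^{\kappa F},\qquad N=\frac{\kappa^{1/\sigma}}{\log\kappa},\qquad A=\frac{N\log^2\kappa}{\kappa}.$$
Note that $N\gg1$ and $A\ge1/2$.

**Lemma 2.** *The following hold uniformly in $\theta$.*

*(a) $0\le\log M\ll N$.*

*(b) Let $\xi,\eta,\beta$ be real, with $|\xi|,|\eta|\le\ell^2$ and $|\beta|\le1/A$. Put $u=(\xi^2+\eta^2\log^2\kappa)^{1/2}/\kappa$. Then*
$$\big|\mathbb E\exp\big((\kappa+i\xi)F+i\eta DF+\beta D^2F\big)\big|\ll Me^{-cN\min(u,u^2)}.$$

*(c) Let $2\le\tau\le\ell^{1-\sigma}$. There is $\kappa\in[2,\ell]$ with $\kappa\asymp K(\tau)$ such that $\Pi:=Me^{-\kappa\tau}N^{-1/2}$ satisfies $e^{-CN}\le\Pi\ll\Psi_\theta(\tau)$, and*
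$$\mathbb P(F>\tau')=\Psi_\theta(\tau)+O(\Pi\kappa\ell^{-2})\qquad(|\tau'-\tau|\le\ell^{-4}).$$

We shall use (b) together with the elementary bounds
$$\int_{\mathbb R} e^{-cN\min(u,u^2)}\Big|_{\eta=0}d\xi\ll\frac\kappa{\sqrt N},\qquad\iint_{\mathbb R^2} e^{-cN\min(u,u^2)}\,d\xi\,d\eta\ll\frac{\kappa^2}{N\log\kappa}.\tag{2.4}$$

*Proof.* Let $\mathbb P_\kappa$ have density $e^{\kappa F}/M$. The coordinates remain independent under $\mathbb P_\kappa$.

(a) With $z=p^{-\sigma}e^{ix}$ we have $f_p'(x)=\operatorname{Re}\big(ie^{-i\theta}z/(1-z)\big)$. The function $z/(1-z)$ has modulus $\asymp p^{-\sigma}$ and winds once around $0$. Its argument has derivative $\operatorname{Re}(1-z)^{-1}\asymp1$. So, if $f_p$ is maximal at $x_0$,
$$f_p(x_0)-f_p(x)\asymp p^{-\sigma}(x-x_0)^2\qquad(|x-x_0|\le\pi).$$
It follows that
$$\mathbb E_\kappa|f_p-\mathbb E_\kappa f_p|^j\ll\min(\kappa^{-1},p^{-\sigma})^j\qquad(j=2,3).$$
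This is trivial if $p^\sigma>\kappa$, and otherwise follows by comparison with Gaussian integrals. The sum over $p$ is $O(N\kappa^{-j})$.

For $\kappa^{1/\sigma}<p\le2\kappa^{1/\sigma}$ the tilted density is $\asymp1$, so $f_p$ has variance $\gg\kappa^{-2}$. Therefore $\operatorname{Var}_\kappa F\asymp N/\kappa^2$. The variance is $\asymp1$ for $0\le\kappa\le2$. Since $(\log M)'=\mathbb E_\kappa F$ and $(\log M)''=\operatorname{Var}_\kappa F$, integration gives $\mathbb E_\kappa F\asymp N/\kappa$, and then (a).

(b) First we show that $\mathbb E_\kappa e^{\beta D^2F}\ll1$. The primes $p\le\kappa^{1/\sigma}$ contribute $O(|\beta|\sum p^{-\sigma}\log^2p)=O(|\beta|A)$ to its logarithm. For larger $p$ the tilted density is $1+O(\kappa p^{-\sigma})$, and $\mathbb ED^2f_p=0$. Hence
$$\mathbb E_\kappa e^{\beta D^2f_p}=1+O\big(|\beta|\kappa p^{-2\sigma}\log^2p+p^{-2\sigma}\log^4p\big).$$
These errors sum to $O(|\beta|A+1)=O(1)$.

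Next, $\xi f_p+\eta Df_p$ has coefficients $\beta_n=e^{-i\theta}(\xi-in\eta\log p)p^{-n\sigma}/n$. Thus $|\beta_n|\le|\beta_1|p^{-(n-1)\sigma}$. Apply Lemma 1 to the primes in $(P,2P]$, where $P=C(\kappa\max(1,u))^{1/\sigma}\le Y/2$ and $C$ is large. There are $\gg N\max(1,u)$ such primes, and each has $|\beta_1|\gg\min(1,u)$. This proves (b).

(c) For $\tau$ at least a large constant $\tau_0$, choose $\kappa$ with $\mathbb E_\kappa F=\tau$. Then $\kappa\asymp K(\tau)$ and $\kappa\tau\asymp N$.

By the moment bounds in (a), the Berry–Esseen theorem applies to $F$ under $\mathbb P_\kappa$ with error $O(N^{-1/2})$. Taking first $C$ and then $\tau_0$ large, we obtain
$$\mathbb P_\kappa(\tau<F\le\tau+C/\kappa)\gg N^{-1/2}.$$
Hence $\mathbb P(F>\tau)\gg\Pi$. For $2\le\tau<\tau_0$, the value of $\kappa$ belonging to $\tau_0$ gives the same conclusion. In both cases $\Pi\ge e^{-CN}$, since $M\ge1$.

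Finally, (2.3), (b) and (2.4) give
$$\mathbb P(|F-\tau|\le\ell^{-2})\ll e^{-\kappa\tau}\,\mathbb E\big[e^{\kappa F}w(\ell^2(F-\tau))\big]\ll\Pi\kappa\ell^{-2}.$$
Together with (2.2), this proves (c). ∎

## 3. Smoothing and integration by parts

Fix an even Schwartz function $\phi$ whose transform $\hat\phi(\xi)=\int\phi(u)e^{-i\xi u}du$ takes values in $[0,1]$, is supported in $[-1,1]$, and equals $1$ on $[-1/2,1/2]$. For $0<\kappa\le L$, define
$$S(u)=\frac1{2\pi}\int\hat\phi(\xi/L)\frac{e^{(\kappa+i\xi)u}}{\kappa+i\xi}\,d\xi,\qquad g(u)=1_{u>0}-S(u),$$
$$G(u)=\max(u,0)-\frac1{2\pi}\int\hat\phi(\xi/L)\frac{e^{(\kappa+i\xi)u}}{(\kappa+i\xi)^2}\,d\xi.$$
Then $G$ is locally Lipschitz, and $G'=g$ away from $0$.

**Lemma 3.** $|g(u)|+L|G(u)|\ll e^{\kappa u}w(Lu)$.

*Proof.* The Fourier transforms of $e^{-\kappa u}g$ and $e^{-\kappa u}G$ are $m_1$ and $m_2$, where
$$m_j(\xi)=(1-\hat\phi(\xi/L))(\kappa+i\xi)^{-j}.$$
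The bound $\|m_j''\|_1\ll L^{-j-1}$ handles $|u|\ge1/L$. For $|u|<1/L$, use $\|m_2\|_1\ll1/L$, and note that $e^{-\kappa u}S$ is bounded because it is the convolution of $e^{-\kappa u}1_{u>0}$ with $L\phi(Lu)$. ∎

**Lemma 4.** *Let $\Gamma$ be Lipschitz on $\Omega$, and let $\gamma,\gamma_1$ be bounded and measurable. Suppose that $D\Gamma=\gamma\,DF+\gamma_1$ almost everywhere along each orbit. Then for every $\lambda>0$,*
$$|\mathbb E_T\gamma|\le\mathbb E_T\Big[\big(|\gamma|+\lambda^{-2}|\Gamma\,D^2F|\big)\,w(DF/\lambda)\Big]+\frac{\mathbb E_T|\gamma_1|}{\lambda}+\frac{\|\Gamma\|_\infty}{\lambda T}.$$
*The same holds for $\mathbb E$, without the last term.*

*Proof.* Let $v(s)=s/(s^2+\lambda^2)$. Then $|v|\le1/(2\lambda)$, $|v'(s)|\le\lambda^{-2}w(s/\lambda)$ and $sv(s)=1-w(s/\lambda)$. The product rule gives
$$\gamma=D\big(\Gamma\,v(DF)\big)+\gamma\,w(DF/\lambda)-\Gamma\,v'(DF)\,D^2F-\gamma_1v(DF).$$
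Under $\mathbb E_T$ the first term gives only boundary terms. Under $\mathbb E$ it has mean zero, because the flow preserves Haar measure. ∎

## 4. Exponential moments up to frequency $\mathcal L$

### 4.1. What moments give

Put $k=\lfloor\ell/(100\log Y)\rfloor$, so that $k\asymp\ell/\log\ell$.

For a function $P=\sum_v\hat P(v)e^{iv\cdot x}$ on $\Omega$, define
$$\|P\|_{[s]}=\sum_v|\hat P(v)|\operatorname{Ht}(v)^s,\qquad\operatorname{Ht}(v)=\prod_pp^{|v_p|}.$$
This norm is submultiplicative. For $v\ne0$ we have $|\sum v_p\log p|\ge1/\operatorname{Ht}(v)$, and so $|\mathbb E_Te^{iv\cdot x}|\le\min(1,2\operatorname{Ht}(v)/T)$. It follows that $|\mathbb E_TP-\mathbb EP|\ll T^{-1/4}\|P\|_{[1/4]}$. In particular,
$$\mathbb E_TH^m\bar H^n=\mathbb EH^m\bar H^n+O(T^{-1/5})\qquad\text{if }\|H\|_{[1/4]}\le Y^2,\ m+n\le2k.\tag{4.1}$$

Call $H$ *additive* if $H=\sum_ph_p(x_p)$ with $\mathbb Eh_p=0$. For such $H$, define
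$$\|H\|_*=\inf\Big\{\sum_pu_p+\Big(k\sum_pv_p^2\Big)^{1/2}:\ u_p,v_p\ge0,\ \|h_p\|_\infty\le u_p+v_p\Big\}.$$
Both norms are invariant under translation and conjugation. Split each $h_p$ in the ratio $u_p:v_p$, and apply Hoeffding's inequality to the second part. This gives
$$(\mathbb E|H|^{2k})^{1/2k}\ll\|H\|_*,\qquad\log\mathbb Ee^{2\operatorname{Re}H}\ll\|H\|_*+\|H\|_*^2/k.\tag{4.2}$$

For $j=0,1,2$ we have
$$\|D^j\Lambda\|_*\ll k\ell^{-\sigma}(\log\ell)^j,\qquad\|D^j\Lambda\|_\infty\le\|D^j\Lambda\|_{[1/4]}\le Y.\tag{4.3}$$
The first bound follows by splitting the primes at $\ell$.

Put $U=C_1k\ell^{-\sigma}$, with $C_1$ a large constant, and define
$$\mathcal G=\{x\in\Omega:\ |\Lambda|\le U,\ |D\Lambda|+|D^2\Lambda|\le\sqrt\ell\}.$$
By (4.1)–(4.3) and Markov's inequality for $2k$-th moments,
$$\mathbb P_T(\mathcal G^c)\le e^{-2k}.\tag{4.4}$$

**Lemma 5.** *There is $\delta>0$ with the following property. Let $H$ be additive, with $\|H\|_*\le\delta k$ and $\|H\|_{[1/4]}\le Y^2$. Suppose that $\operatorname{Re}H\le k$ on a set $\mathcal A$ with $\mathbb P_T(\mathcal A^c)\le e^{-k}$. Then*
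$$\mathbb E_T1_{\mathcal A}e^H=\mathbb Ee^H+O(e^{-k/4}).$$

*Proof.* For small $\delta$, (4.1) and (4.2) show that the $L^{2k}$ norm of $H$ is at most $k/100$ under both measures, and that $\mathbb Ee^{2\operatorname{Re}H}\le e^k$.

Let $P=\sum_{j<k}H^j/j!$. Then
$$|e^H-P|\le\frac{|H|^k}{k!}\max(1,e^{\operatorname{Re}H}).$$
Under both measures, $|H|^k/k!$ has $L^2$ norm at most $(e/100)^k\le e^{-3k}$. So $\mathbb E_T1_{\mathcal A}|e^H-P|$ and $\mathbb E|e^H-P|$ are $O(e^{-2k})$.

By Cauchy–Schwarz, $\mathbb E_T1_{\mathcal A^c}|P|\le e^{-k/2}e^{k/100}$. Finally, $\mathbb E_TP=\mathbb EP+O(T^{-1/5})$ by (4.1). ∎

### 4.2. Well-separated almost periods

Put $y_1=\ell/1000$, and define
$$d(h)^2=\sum_{y_1<p\le Y}p^{-2\sigma}|p^{ih}-1|^2.$$
Then $d(h-h')$ is a pseudometric on $\mathbb R$.

**Lemma 6.** *There are a number $r$ with $\ell^{1/4-\sigma}\le r\ll\sqrt k/\mathcal L$ and a probability measure $\mu$ on $[-\sqrt T,\sqrt T]$ such that:*

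*(i) for $\mu$-almost every $h$, we have $d(h)\le r$, and $|p^{ih}-1|\ll1/\ell$ for all $p\le y_1$;*

*(ii) $(\mu\times\mu)\{(h,h'):d(h-h')\le r/2\}\le e^{-k}$.*

*Proof.* **A large set of small diameter.** Let $y_0=c'\ell\log\ell$, with $c'$ a small constant. Divide the $p$-th circle into $\lceil\ell\rceil$ equal arcs if $p\le y_1$, and into $\lceil(y_0/p)^\sigma\rceil$ equal arcs if $y_1<p\le y_0$. The number of boxes is at most
$$\lceil\ell\rceil^{\pi(y_1)}\prod_{p\le y_0}\frac{2y_0}p=T^{1/1000+o(1)}e^{O(y_0/\log y_0)}\le T^{1/100}.$$
So there is a set $\mathcal H\subset[0,\sqrt T]$, of measure at least $T^{1/2-1/100}$, on which $x(h)$ stays in one box. For $h,h'\in\mathcal H$,
$$d(h-h')^2\ll\pi(y_0)y_0^{-2\sigma}+\sum_{p>y_0}p^{-2\sigma}\ll\ell^{1-2\sigma}(\log\ell)^{-2\sigma}\asymp k/\mathcal L^2.$$
Thus $\mathcal H$ has diameter at most $r_0=C\sqrt k/\mathcal L$.

**Much smaller balls have small measure.** Let $r_1=\ell^{1/4-\sigma}$, $z=\ell^{5/4}$ and $n=\pi(2z)-\pi(z)$. If $d(h)\le r_1$, then
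$$\sum_{z<p\le2z}|p^{ih}-1|^2\ll z^{2\sigma}r_1^2\le\ell=o(n).$$
Hence $|\sum_{z<p\le2z}p^{ih}|\ge n/2$.

Take $m=\lfloor\ell/(2\log(2z))\rfloor$, so that $(2z)^m\le\sqrt T$. The mean value theorem for Dirichlet polynomials gives
$$\int_{-\sqrt T}^{\sqrt T}\Big|\sum_{z<p\le2z}p^{ih}\Big|^{2m}dh\ll\sqrt T\,m!\,n^m.$$
So $\{|h|\le\sqrt T:d(h)\le r_1\}$ has measure $\ll\sqrt T(4m/n)^m=T^{1/2-1/10+o(1)}$.

**Choice of scale.** Put
$$V(r)=\sup_{h_0\in\mathcal H}\operatorname{meas}\{h\in\mathcal H:d(h-h_0)\le r\}.$$
We have shown that $V(r_1)\le T^{-1/20}V(r_0)$. At most $\log\ell$ halvings take $r_0$ below $r_1$. Hence some $r\in[r_1,r_0]$ satisfies $V(r)>0$ and
$$V(r/2)\le T^{-1/(20\log\ell)}V(r)\le e^{-2k}V(r).$$
Choose $h_0\in\mathcal H$ whose ball of radius $r$ in $\mathcal H$ has measure at least $V(r)/2$. Let $\mu$ be normalized Lebesgue measure on this ball, translated by $-h_0$. Then (i) holds by construction, and the probability in (ii) is at most $2V(r/2)/V(r)\le e^{-k}$. ∎

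### 4.3. The extended frequency range

**Proposition 7.** *There are constants $c_0,\varepsilon_0>0$ such that the following holds with $L=c_0\mathcal L$. Let*
$$R=\operatorname{Re}(a_0\Lambda+a_1D\Lambda+a_2D^2\Lambda),\qquad I=\operatorname{Re}(b_0\Lambda+b_1D\Lambda),$$
*where the complex coefficients satisfy*
$$|a_0|\le\varepsilon_0\ell^\sigma,\qquad|a_1|,|a_2|\le2,\qquad|b_0|\le2L,\qquad|b_1|\le\sqrt\ell.$$
*Then*
$$\mathbb E_T1_{\mathcal G}e^{R+iI}=\mathbb Ee^{R+iI}+O\big(e^{-\ell^{1/4}}\,\mathbb Ee^R\big).$$

*Proof.* By Jensen's inequality, $\mathbb Ee^R\ge1$. For small $\varepsilon_0$ we have $\|R\|_*\le\delta k/10$, and $|R|\le k/100$ on $\mathcal G$. Also $\|b_1D\Lambda\|_*=o(k)$. By (4.3), every exponent $H$ used below satisfies $\|H\|_{[1/4]}\le Y^2$.

Fix $\delta_1>0$ such that $\delta_1\ell^\sigma\|\Lambda\|_*\le\delta k/2$. If $|b_0|\le\delta_1\ell^\sigma$, Lemma 5 gives the result. In particular,
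$$\mathbb E_T1_{\mathcal G}e^R\ll\mathbb Ee^R.\tag{4.5}$$

Assume now that $|b_0|>\delta_1\ell^\sigma$. The $p$-component of $I$ has coefficients
$$\beta_n=(b_0-inb_1\log p)p^{-n\sigma}/n.$$
Since $|b_1|\log Y=o(|b_0|)$, we have $|\beta_1|\asymp|b_0|p^{-\sigma}$ and $|\beta_n|\ll|b_0|p^{-n\sigma}$. Lemma 1, applied for $\ell<p\le2\ell$, gives $|\mathbb Ee^{R+iI}|\le e^{-ck}\mathbb Ee^R$. It remains to bound $\Xi=\mathbb E_T1_{\mathcal G}e^{R+iI}$.

**Differencing.** Take $r$ and $\mu$ from Lemma 6. Write $R_h(x)=R(x+x(h))$, define $I_h$ and $\Lambda_h$ in the same way, and put $\mathcal G_h=\mathcal G-x(h)$. Shifting $t$ by $h$ and using (4.4), we obtain
$$\Xi=\mathbb E_T\Big[1_{\mathcal G}\,e^{R/2}\int1_{\mathcal G_h}e^{R_h-R/2+iI_h}\,d\mu(h)\Big]+O(e^{-k}).$$
Cauchy–Schwarz and (4.5) give
$$|\Xi|^2\ll e^{-2k}+\mathbb Ee^R\iint\big|\mathbb E_T1_{\mathcal G\cap\mathcal G_h\cap\mathcal G_{h'}}e^{H}\big|\,d\mu(h)\,d\mu(h'),\tag{4.6}$$
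where
$$H=R_h+R_{h'}-R+i(I_h-I_{h'}).$$

By Lemma 6(i),
$$|b_0|\,\|\Lambda_h-\Lambda_{h'}\|_*\ll L(\ell^{-\sigma}+r\sqrt k)\ll\log\ell+c_0k.$$
So $\|H\|_*\le\delta k$ if $c_0$ is small. The set $\mathcal G\cap\mathcal G_h\cap\mathcal G_{h'}$ has complement of $\mathbb P_T$-measure at most $3e^{-2k}+2T^{-1/2}$, and $\operatorname{Re}H\le3k/100$ on it. By Lemma 5, the inner expectation in (4.6) equals $\mathbb Ee^H+O(e^{-k/4})$.

**Estimate in the model.** We claim that
$$|\mathbb Ee^H|\ll\mathbb Ee^R\cdot\exp\big(C\varepsilon_0^2\ell^{2\sigma}r^2-c\,\ell^{2\sigma}d(h-h')^2\big),\tag{4.7}$$
with $c,C>0$ independent of $\varepsilon_0$.

Let $\rho$ be the $p$-component of $R$. Then $\|\rho\|_{C^2}\ll s_p:=\varepsilon_0\ell^\sigma p^{-\sigma}$. Let $\alpha,\alpha'\in[-\pi,\pi]$ be the $p$-coordinates of $x(h)$ and $x(h')$. Write
$$\rho(x+\alpha)+\rho(x+\alpha')-\rho(x)=\rho(x+\alpha+\alpha')+e_p(x).$$
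Here $\mathbb Ee_p=0$ and $\|e_p\|_\infty\ll s_p|\alpha\alpha'|$.

By Lemma 6(i), $\sum_{p\le y_1}\|e_p\|_\infty\ll1$. For $p>y_1$ we have $s_p\ll1$. Since $e_p$ has mean zero, the $p$-factor of $\mathbb Ee^{\operatorname{Re}H}$ is then
$$\mathbb Ee^\rho\cdot\big(1+O(s_p\|e_p\|_\infty+\|e_p\|_\infty^2)\big)=\mathbb Ee^\rho\cdot\big(1+O(s_p^2|\alpha\alpha'|)\big).$$
By Cauchy–Schwarz, these errors sum to $O(\varepsilon_0^2\ell^{2\sigma}d(h)d(h'))$. This gives the first term in the exponent of (4.7).

The $p$-component of $I_h-I_{h'}$ has coefficients $\beta_n(e^{in\alpha}-e^{in\alpha'})$. For $p>y_1$ they satisfy the hypothesis of Lemma 1, and
$$\min\big(1,|\beta_1|^2|e^{i\alpha}-e^{i\alpha'}|^2\big)\gg\ell^{2\sigma}p^{-2\sigma}|p^{i(h-h')}-1|^2.$$
Here we used $|b_0|>\delta_1\ell^\sigma$ and the fact that the right side is $O(1)$. Lemma 1 now proves (4.7).

**Conclusion.** Take $\varepsilon_0$ small enough that $C\varepsilon_0^2\le c/8$. If $d(h-h')>r/2$, the exponential in (4.7) is at most $\exp(-c\sqrt\ell/8)$, because $\ell^{2\sigma}r^2\ge\sqrt\ell$.

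The other pairs have total mass at most $e^{-k}$. For them the exponential is $e^{o(k)}$, because $\ell^{2\sigma}r^2\ll k(\log\ell)^{1-2\sigma}$. Thus (4.6) gives $|\Xi|\ll\exp(-c\sqrt\ell/16)\,\mathbb Ee^R$. ∎

## 5. Proof of Theorem 1

Take $L=c_0\mathcal L$, and take $\kappa$ and $\Pi$ from Lemma 2(c). In the range of the theorem, $\kappa\ll c^{\sigma/(1-\sigma)}\ell^\sigma$ and $N\ll c^{1/(1-\sigma)}k$. So for small $c$,
$$\kappa\le\varepsilon_0\ell^\sigma\le L,\qquad2\kappa U\le k/10,\qquad\Pi\ge e^{-k/10}.$$
Call a quantity *negligible* if it is $O(\Pi\ell^{-2})$. This includes $e^{-k}$, $e^{-a\ell}$ and $Le^{-\ell^{1/4}}Me^{-\kappa\tau}$.

Note that $\kappa\ell^{-2}\le(\kappa/L)^{3/2}$. By (2.1) and Lemma 2(c), it therefore suffices to prove, for $\tau'=\tau\pm\ell^{-4}$, that
$$\mathbb P_T(F>\tau')-\mathbb P(F>\tau')\ll\Pi\,(\kappa/L)^{3/2}.\tag{5.1}$$

Write $1_{F>\tau'}=S(F-\tau')+g(F-\tau')$. By Proposition 7,
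$$\mathbb E_T1_{\mathcal G}S(F-\tau')-\mathbb ES(F-\tau')$$
is negligible. So is $\mathbb P_T(\mathcal G^c)$. It remains to bound $\mathbb E_T1_{\mathcal G}\,g(F-\tau')$ and $\mathbb Eg(F-\tau')$.

Put $\varrho(u)=\hat\phi(u/(2U))$ and $\lambda=(A/L)^{1/2}$. Apply Lemma 4 with
$$\Gamma=\varrho(F)G(F-\tau'),\qquad\gamma=\varrho(F)g(F-\tau'),\qquad\gamma_1=\varrho'(F)G(F-\tau')\,DF.$$
On $\mathcal G$ we have $\varrho(F)=1$ and $\gamma_1=0$. By Lemma 3 and (4.3), all the integrands in Lemma 4 are $O(Y^2e^{2\kappa U})$ everywhere. Hence $\mathcal G^c$ and the boundary term contribute $O(e^{-k})$.

Using Lemma 3 and $1+|s|\le e^s+e^{-s}$, we obtain
$$|\mathbb E_T1_{\mathcal G}\,g(F-\tau')|\ll e^{-k}+e^{-\kappa\tau}\sum_\pm\mathbb E_T\Big[1_{\mathcal G}\,e^{\kappa F\pm D^2F/A}\,w\big(L(F-\tau')\big)\,w(DF/\lambda)\Big].$$

Now apply (2.3). The frequencies satisfy $|\xi|\le L$ and $|\eta|\le1/\lambda\le\sqrt\ell$, so Proposition 7 applies. Up to negligible terms, Lemma 2(b) and (2.4) bound the last display by a constant times
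$$Me^{-\kappa\tau}\cdot\frac\lambda L\cdot\frac{\kappa^2}{N\log\kappa}=\Pi\Big(\frac\kappa L\Big)^{3/2}.$$
The equality holds because $\lambda=(\log\kappa)\sqrt{N/(\kappa L)}$.

For $\mathbb Eg(F-\tau')$, apply the Haar case of Lemma 4 with $\Gamma=G(F-\tau')$ and $\gamma_1=0$. Then Lemma 3, (2.3), Lemma 2(b) and (2.4) give the same bound directly. This proves (5.1). ∎

## 6. Proof of Theorem 2

Keep $L=c_0\mathcal L$. Let $F_1=\operatorname{Re}\Lambda$ and $F_2=\operatorname{Im}\Lambda$. These are the cases $\theta=0$ and $\theta=\pi/2$ of $F$.

Let $R$ be one of $0$, $\pm DF_j$, $\pm D^2F_j$. Then $\mathbb Ee^R\ll1$, since $\sum p^{-2\sigma}\log^4p$ converges. Let $I$ be either $\xi F_j+\eta DF_j$ or $\xi F_1+\eta F_2$, with $|\xi|,|\eta|\le\ell^2$, and put $u=(\xi^2+\eta^2)^{1/2}$. As in Lemma 2(b), apply Lemma 1 to the primes in $(P,2P]$, now with $P=C(1+u)^{1/\sigma}$. This gives
$$|\mathbb Ee^{R+iI}|\ll e^{-cu}.\tag{6.1}$$

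Let $\mathbb E_*$ denote either $\mathbb E$ or $\mathbb E_T$. By (2.3), (6.1) and Proposition 7, uniformly in $s_1,s_2$ and for $j=1,2$,
$$\mathbb E_*\big[w(L(F_j-s_j))\,w(\sqrt L\,DF_j)\,(1+|D^2F_j|)\big]\ll L^{-3/2},\tag{6.2}$$
$$\mathbb E_*\big[w(L(F_1-s_1))\,w(L(F_2-s_2))\,(1+|DF_j|)\big]\ll L^{-2}.\tag{6.3}$$
For $\mathbb E_T$, the set $\mathcal G^c$ contributes only $O(Ye^{-2k})$.

Since $|\Lambda|\le Y$, it suffices to consider rectangles $J_1\times J_2\subset[-Y,Y]^2$. Their boundaries are null for both distributions of $\Lambda$, because $F_j$ and $F_j(x(t))$ are non-constant and real analytic. Put
$$S_j=1_{J_j}*L\phi(L\,\cdot),\qquad g_j=1_{J_j}-S_j,\qquad G_j(u)=\int_{-\infty}^ug_j.$$
The function $1_{u>0}-\int_{-\infty}^u\phi$ is odd away from $0$ and decays rapidly, so its primitive also decays rapidly. Therefore $S_j\ll1$ and
$$|g_j(u)|+L|G_j(u)|+L^{-1}|S_j'(u)|\ll\sum_{s\in\partial J_j}w(L(u-s)).$$

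With functions indexed by $j$ evaluated at $F_j$, expand
$$1_{J_1}1_{J_2}=S_1S_2+g_1g_2+g_1S_2+S_1g_2.$$

- The transforms $\hat S_j$ are supported in $[-L,L]$ and bounded by $2Y$. Proposition 7 and (4.4) give $\mathbb E_TS_1S_2-\mathbb ES_1S_2\ll(YL)^2e^{-\ell^{1/4}}$.
- By (6.3), $\mathbb E_*|g_1g_2|\ll L^{-2}$.
- Apply Lemma 4 with $F=F_1$, $\lambda=L^{-1/2}$, $\Gamma=G_1S_2$, $\gamma=g_1S_2$ and $\gamma_1=G_1S_2'\,DF_2$. By (6.2) and (6.3), $\mathbb E_*g_1S_2\ll L^{-3/2}+L^{1/2}L^{-2}\ll L^{-3/2}$. The term $S_1g_2$ is symmetric.

So the two distributions of $\Lambda$ have discrepancy $O(L^{-3/2})$.

Finally, (2.3) and (6.1) give $\mathbb P(|F_j-s|\le\ell^{-2})\ll\ell^{-2}$. Enlarging or shrinking a rectangle by $\ell^{-4}$, and using (2.1) and (2.2), we conclude that $D_\sigma(T)\ll\mathcal L^{-3/2}$. ∎

## 7. Proof of Theorem 3

Now $\ell=\log Q$ and $\theta=0$. Let $\mathbb P_q$ and $\mathbb E_q$ refer to $x(\chi)$, with $\chi$ uniform among all characters modulo $q$.

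**Averaging over the modulus.** For $v\ne0$, write $\prod p^{v_p}=m/n$ in lowest terms. Then $\mathbb E_qe^{iv\cdot x}$ equals $1$ if $q\mid m-n$, and $0$ otherwise. The number of primes $q\ge Q$ dividing $m-n$ is at most $\ell^{-1}\log\operatorname{Ht}(v)\le\operatorname{Ht}(v)^{1/\ell}$. Hence, summing over primes,
$$\sum_{Q\le q\le2Q}|\mathbb E_qP-\mathbb EP|\le\|P\|_{[1/\ell]}.\tag{7.1}$$

**The exceptional moduli.** Put $y=\ell\log\ell$ and $\alpha=(2\sigma-1)/4$. Write $F=\sum_{j=0}^JF^{(j)}$, with $J\ll\log\ell$. Here $F^{(0)}$ contains the primes $p\le y$, and $F^{(j)}$ contains those with $2^{j-1}y<p\le\min(2^jy,Y)$.

Chebyshev's bounds and Hoeffding's inequality give, for integers $1\le m\le\ell$,
$$\|F^{(j)}\|_{[1/\ell]}\ll2^{j(1-\sigma)}\ell y^{-\sigma},\qquad(\mathbb E|F^{(j)}|^{2m})^{1/2m}\ll2^{-2\alpha j}\ell y^{-\sigma}.$$
For $j=0$ the second bound follows from the first. Write $F^{(j)}=s_jZ_j$, where $s_j=C_22^{-\alpha j}\ell y^{-\sigma}$ and $C_2$ is large. Then
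$$\|Z_j\|_{[1/\ell]}\le2^j,\qquad(\mathbb E|Z_j|^{2m})^{1/2m}\le2^{-\alpha j}\quad(m\le\ell).\tag{7.2}$$

For $\mathbf m\in\mathbb Z_{\ge0}^{J+1}$, put $Z^{\mathbf m}=\prod_jZ_j^{m_j}$ and $W_{\mathbf m}=\prod_j4^{(j+1)m_j}$. By (7.1) and (7.2),
$$\sum_q\sum_{\mathbf m}\frac{|\mathbb E_qZ^{\mathbf m}-\mathbb EZ^{\mathbf m}|}{W_{\mathbf m}}\le\prod_{j\ge0}(1-2^{-j-2})^{-1}\le2.$$
So all but at most $2Q^\epsilon$ primes $q\in[Q,2Q]$ satisfy
$$|\mathbb E_qZ^{\mathbf m}-\mathbb EZ^{\mathbf m}|\le Q^{-\epsilon}W_{\mathbf m}\qquad\text{for every }\mathbf m.\tag{7.3}$$
Fix such a prime $q$.

**A good set.** Let $\mathcal B=\{x:|Z_j|\le1\text{ for all }j\}$. The condition for $j=0$ always holds. For $j\ge1$, use the $2m$-th moment with $m=\lfloor\epsilon\ell/(8(j+1))\rfloor$. By (7.2) and (7.3), the event $|Z_j|>1$ has probability at most $2^{-2\alpha jm}+Q^{-\epsilon/2}$ under both measures. Hence, for some $b=b(\sigma,\epsilon)\in(0,\epsilon)$,
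$$\mathbb P_q(\mathcal B^c)+\mathbb P(\mathcal B^c)\le Q^{-b}.\tag{7.4}$$

**Exponential moments.** Now let $L=c_1y^\sigma$, with $c_1$ small. Let $z=\kappa+i\xi$, with $2\le\kappa\le L$ and $|\xi|\le L$. Put
$$t_j=2Ls_j,\qquad d_j=\lceil10t_j+\sqrt\ell\,\rceil,\qquad P_z=\prod_{j=0}^J\sum_{m<d_j}\frac{(zs_jZ_j)^m}{m!}.$$
Then $d_j\le\ell$ and $\sum_j(j+1)d_j\ll c_1\ell$.

On $\mathcal B$, the $j$-th factor approximates $e^{zF^{(j)}}$ with relative error at most $e^{2t_j}t_j^{d_j}/d_j!\le e^{-d_j}$. Thus
$$P_z=e^{zF}\big(1+O(e^{-\sqrt\ell/2})\big)\qquad\text{on }\mathcal B.\tag{7.5}$$

As a polynomial in the $Z_j$, $P_z$ has coefficients of total modulus at most $\prod e^{t_j}=Q^{O(c_1)}$. Every monomial in $P_z$ or $|P_z|^2$ has $W_{\mathbf m}\le Q^{O(c_1)}$. So (7.3) gives
$$|\mathbb E_qP_z-\mathbb EP_z|+\big|\mathbb E_q|P_z|^2-\mathbb E|P_z|^2\big|\le Q^{-\epsilon+O(c_1)}.$$
Independence, Minkowski's inequality and (7.2) give $\mathbb E|P_z|^2\le\prod e^{2t_j}=Q^{O(c_1)}$. Lemma 2(a) gives $M(2\kappa)\le Q^{O(c_1)}$.

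Fix $c_1$ small in terms of $b$. Cauchy–Schwarz and (7.4) now yield
$$\mathbb E_q1_{\mathcal B}P_z=\mathbb E1_{\mathcal B}P_z+O(Q^{-b/3}),\qquad\mathbb E1_{\mathcal B^c}e^{\kappa F}\ll Q^{-b/3}.$$
Apply (7.5) first with $z=\kappa$, which shows that $\mathbb E_q1_{\mathcal B}e^{\kappa F}\ll M$. Applying it for general $z$ then gives
$$\mathbb E_q1_{\mathcal B}e^{zF}=\mathbb Ee^{zF}+O(Me^{-\sqrt\ell/2}).\tag{7.6}$$

**The tail.** Take $\kappa$ and $\Pi$ from Lemma 2(c). In the range of the theorem, $\kappa\ll c^{\sigma/(1-\sigma)}y^\sigma$ and $N\ll c^{1/(1-\sigma)}\ell$. So for small $c$ we have $\kappa\le L$ and $\Pi\ge Q^{-\min(a,b)/2}$. The exceptional sets in (2.1) and (7.4) therefore have measure $O(\Pi\ell^{-2})$.

For $\tau'=\tau\pm\ell^{-4}$, write $1_{F>\tau'}=S(F-\tau')+g(F-\tau')$ as in §3. By (7.6),
$$\mathbb E_q1_{\mathcal B}S(F-\tau')=\mathbb ES(F-\tau')+O(\Pi\ell^{-2}).$$
By Lemma 3, (2.3), (7.6), Lemma 2(b) and (2.4),
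$$\mathbb E_q1_{\mathcal B}|g(F-\tau')|+\mathbb E|g(F-\tau')|\ll\Pi\kappa/L.$$
Together with (2.1) and Lemma 2(c), this shows that the proportion in the theorem equals $\Psi_0(\tau)(1+O(\kappa/L))$, which is the stated formula. The implied constant does not depend on $c$, so decreasing $c$ makes the relative error at most $1/2$. ∎

## References

Numbering of results refers to the arXiv versions.

[D] Z. Dong, *On the distribution of large values of $|\zeta(\sigma+it)|$*, arXiv:2110.03288.

[DWZ] Z. Dong, W. Wang and H. Zhang, *Distribution of Dirichlet $L$-functions*, arXiv:2209.11059.

[EIM] K. Endo, S. Inoue and M. Mine, *On the value-distribution of iterated integrals of the logarithm of the Riemann zeta-function II: probabilistic aspects*, arXiv:2105.04781.

[L] Y. Lamzouri, *On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$*, Int. Math. Res. Not. (2011); arXiv:1005.4640.

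[LLR] Y. Lamzouri, S. Lester and M. Radziwiłł, *Discrepancy bounds for the distribution of the Riemann zeta-function and applications*, J. Anal. Math. 139 (2019), 453–494; arXiv:1402.6682.

[N] K. Nakai, *On the value distribution of the Riemann zeta-function with general shifts*, arXiv:2607.20041.

[V] *Large values of Dirichlet $L$-functions and their derivatives*, arXiv:2612.07569.
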